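\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sn}{\mathrm{sn}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Zt}{\mathbb{Z}/3}

\title{The Scramble Number is NEXP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that deciding whether the scramble number of a graph is at least $k$ is complete for nondeterministic exponential time.  It follows, with no unproved hypothesis, that this problem lies in neither NP nor coNP.  In particular, the Seymour--Thomas duality between brambles and tree decompositions has no efficiently checkable analogue for scrambles.  The hardness persists under an additive error of $k^{1-\varepsilon}$.  On the other hand, we give a dual description of the scramble number that is accurate to within a factor of 3 and can be evaluated in polynomial space.
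\end{abstract}

\maketitle

\section{Introduction}

The gonality of a graph, which comes from the divisor theory of \cite{BakerNorine, Baker08}, is easier to bound from above than from below.  In \cite{HJJS}, Harp, Jackson, Jensen, and Speeter introduce the \emph{scramble number} $\sn(G)$ and prove that
\[
\mathrm{tw}(G) \leq \sn(G) \leq \mathrm{gon}(G),
\]
sharpening the treewidth bound of \cite{dbG}.  The scramble number is the largest order of a scramble, and scrambles generalize brambles.  For brambles there is a min--max theorem, due to Seymour and Thomas \cite{SeymourThomas}: the absence of a bramble of large order is always witnessed by a tree decomposition of small width.  One would like a similar theorem for scrambles, since it would tell us exactly how far this method of bounding gonality can go on a given graph.  One would also like to know how hard the scramble number is to compute.

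In this paper we answer the second question, and in doing so we show that the min--max theorem does not exist.

\begin{theorem}
\label{Thm:Main}
The problem of deciding, given a graph $G$ and an integer $k$, whether $\sn(G) \geq k$ is $\NEXP$-complete.  It remains so when $G$ is required to be simple and bipartite.
\end{theorem}

Because $\NEXP$ is known to be larger than $\NP$, the first two of the following consequences are unconditional.

\begin{corollary}
\label{Cor:Main}
Consider the problem of Theorem~\ref{Thm:Main}, on inputs of length $n$.
\begin{enumerate}
\item It belongs to neither $\NP$ nor $\coNP$.
\item There is a constant $c>0$ such that no algorithm solves it in time $O(2^{n^c})$.
\item Unless $\EXP = \NEXP$, no algorithm solves it in time $n^{k^{O(1)}}$.
\end{enumerate}
\end{corollary}

By part (1), the scramble number is not the minimum width of any kind of decomposition that has polynomial size and whose width can be found in polynomial time.  Nor do lower bounds on the scramble number have short certificates of any kind.  By contrast, deciding whether $\mathrm{gon}(G) \leq k$ is in $\NP$ \cite{GSW}, as is deciding whether $\mathrm{tw}(G) \leq k$.  The scramble number is thus provably harder to compute than the two invariants between which it lies.

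The best previous hardness result is due to Echavarria et al.\ \cite{Echavarria}, who show that the scramble number is $\NP$-hard to compute.  Connor et al.\ \cite{Connor} raise the question of membership in $\NP$, and show that every optimal scramble on a graph may have exponentially many eggs.  This alone does not place the problem outside $\NP \cup \coNP$: optimal brambles can also be exponentially large \cite{GroheMarx}, and yet their order is certified by a tree decomposition.  In search of a dual object, Cenek et al.\ \cite{Cenek} define the \emph{screewidth}.  They show that it is an upper bound on the scramble number, but that it can be quadratically larger.  Corollary~\ref{Cor:Main} explains why no adjustment of their definition can give equality, although the related tree-cut width does have an exact duality theory \cite{BDOP}.  For comparison with other invariants defined by searching a graph, DAG-width is $\PSPACE$-complete \cite{AKR} and the cop number is $\EXP$-complete \cite{Kinnersley}.  We do not settle \cite[Question~5.5]{EagletonMorrison}, which asks for which \emph{fixed} $k$ there is a polynomial time algorithm.

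Theorem~\ref{Thm:Main} is proved in \S~\ref{Sec:Hexagon}.  A scramble of order greater than $K$ selects a side of every cut with at most $K$ edges, much as a tangle does \cite{RS10}, and each set of $K$ vertices imposes a constraint on these selections.  We build a graph, shaped like a hexagon, with three exponentially large families of such cuts.  These serve as Boolean variables.  A set of $K$ vertices that breaks the hexagon into three pieces imposes a constraint on one cut from each family.  A vertex cover problem inside the graph determines which triples of cuts are constrained in this way.  The constraint problem and the vertex cover problem are described in \S~\ref{Sec:Systems}.

In \S~\ref{Sec:Approx} we ask what survives if we allow some error.  We define an invariant $\cl(G)$, the \emph{clearing number}, and prove the following.

\begin{theorem}
\label{Thm:Approx}
\leavevmode
\begin{enumerate}
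\item For every $\varepsilon > 0$, it is $\NEXP$-hard to distinguish pairs $(G,k)$ with $\sn(G) \geq k$ from pairs with $\sn(G) \leq k - k^{1-\varepsilon}$.
\item The clearing number is computable in polynomial space, and $\sn(G) \leq \cl(G) \leq 3 \, \sn(G)$ for every graph $G$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

Our graphs are finite, connected, and loopless, and may have parallel edges.  As input to an algorithm, a graph is given by listing its edges, with parallel edges listed separately.  For $Y \subseteq V(G)$, we write $Y^c$ for the complement of $Y$ and $d(Y)$ for the number of edges between $Y$ and $Y^c$.  We identify a component of $G - X$ with its vertex set.

We recall the definitions from \cite{HJJS}.  A \emph{scramble} $\mathscr{S}$ is a collection of nonempty connected sets of vertices, called \emph{eggs}.  It has \emph{order} greater than $K$ if
\begin{enumerate}
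\item for every set $X$ of at most $K$ vertices, some egg is disjoint from $X$, and
\item there is no set $Y$ with $d(Y) \leq K$ such that both $Y$ and $Y^c$ contain eggs.
\end{enumerate}
The \emph{scramble number} $\sn(G)$ is the largest order of a scramble in $G$.  Note that $\sn(G) \leq \vert V(G) \vert$.  We use one result from \cite[\S~4]{HJJS}: subdividing edges does not change the scramble number.

Once a scramble is fixed, we call a set of vertices \emph{vacant} if it contains no egg.  Our first lemma finds vacant sets, and our second builds scrambles.

\begin{lemma}
\label{Lem:Vacant}
Fix a scramble of order greater than $K$, and let $Y$ be a set with $d(Y) \leq K$.  Suppose that there is a set $X$ of at most $K$ vertices such that every component of $G - X$ is either vacant or contained in $Y^c$.  Then $Y$ is vacant.  In particular, $Y$ is vacant if $\vert Y \vert \leq K$.
\end{lemma}

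\begin{proof}
Some egg is disjoint from $X$, and hence lies in a component of $G-X$.  This component is not vacant, so $Y^c$ contains an egg, and therefore $Y$ does not.  For the last statement, take $X = Y$.
\end{proof}

\begin{lemma}
\label{Lem:Build}
Let $\mathscr{M}$ be a family of subsets of $V(G)$ that contains $Y$ or $Y^c$ whenever $d(Y) \leq K$.  Suppose that, for every set $X$ of at most $K$ vertices, there is a nonempty connected set that is disjoint from $X$ and is contained in no member of $\mathscr{M}$.  Then $\sn(G) > K$.
\end{lemma}

\begin{proof}
Take as eggs all nonempty connected sets that are contained in no member of $\mathscr{M}$.  Condition (1) holds by hypothesis, and condition (2) holds because the members of $\mathscr{M}$ are vacant.
\end{proof}

We refer to \cite{Papadimitriou} for background in complexity theory.  The classes $\EXP$ and $\NEXP$ consist of the problems solvable in deterministic and nondeterministic time $2^{n^{O(1)}}$, respectively.  All reductions are polynomial time many-one reductions.  Our starting point is the problem \textsc{Succinct 3SAT}.  Its input is a Boolean circuit that describes a 3-CNF formula with variables and clauses indexed by $\{0,1\}^s$.  On input $j \in \{0,1\}^s$, the circuit outputs the three literals of the $j$th clause.  The question is whether the formula is satisfiable.

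\begin{theorem}[\cite{PY}, {\cite[\S~20.1]{Papadimitriou}}]
\label{Thm:Succinct}
\textsc{Succinct 3SAT} is $\NEXP$-complete.
\end{theorem}

\section{Cyclic Systems and Vertex Covers}
\label{Sec:Systems}

From now on, the indices $i$ and $j$ range over $\Zt$.  We begin with the constraint problem that scrambles will simulate.

\begin{definition}
A \emph{cyclic system} of length $m \geq 1$ is a set $\mathscr{C}$ of tuples $(a_0,a_1,a_2,L)$, where $a_i \in \{0,1\}^m$ and $L \subseteq \Zt$.  A \emph{solution} consists of three functions $x_i \colon \{0,1\}^m \to \{ i, i+1 \}$ such that, for every $(a_0,a_1,a_2,L) \in \mathscr{C}$, there exists $i \in L$ with
\[
x_{i-1}(a_{i-1}) = x_i(a_i) = i .
\]
\end{definition}

One may think of $x_i(a_i)$ as the winner of a match between players $i$ and $i+1$.  A tuple then demands that some player in the list $L$ win both of its matches.

\begin{lemma}
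\label{Lem:Cyclic}
It is $\NEXP$-hard to decide whether a cyclic system, given by a circuit that tests membership in it, has a solution.
\end{lemma}

\begin{proof}
Say that $t_i(a)$ is true if $x_i(a) = i+1$, and false otherwise.  Player $i$ wins both matches exactly when $t_{i-1}(a_{i-1})$ is true and $t_i(a_i)$ is false.  A tuple with $L = \Zt$ therefore says that $t_0(a_0)$, $t_1(a_1)$, $t_2(a_2)$ are not all equal.

Given an instance of \textsc{Succinct 3SAT}, introduce a new variable $y_c$ for each clause $c$, and one further variable $z$.  Name all the literals by strings of length $m = s+3$.  Let $\mathscr{C}$ consist of the following tuples.
\begin{enumerate}
\item For each $i$, the tuple with $a_{i-1} = \neg z$, $a_i = a_{i+1} = z$, and $L = \{ i \}$.
\item For each $i$ and each literal $\ell$, the two tuples with $a_i = \ell$, $a_{i+1} = \neg \ell$, $a_{i+2} \in \{ z, \neg z \}$, and $L = \Zt$.
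\item For each clause $c = (\ell_1 \vee \ell_2 \vee \ell_3)$, the tuples $(\ell_1, \ell_2, y_c, \Zt)$ and $(\neg y_c, \ell_3, z, \Zt)$.
\end{enumerate}
A circuit testing membership in $\mathscr{C}$ can be constructed in polynomial time.

The tuples in (1) say that $t_i(z)$ is false and $t_i(\neg z)$ is true for all $i$.  Given this, those in (2) say that $t_i(\ell) \neq t_{i+1}(\neg \ell)$ for all $i$ and $\ell$.  Applying this twice gives $t_i(\ell) = t_{i+2}(\ell)$.  Thus (1) and (2) hold exactly when $t_0$, $t_1$, $t_2$ agree on literals and define a truth assignment in which $z$ is false.

Consider now the tuples in (3).  If $\ell_1$, $\ell_2$, $\ell_3$ are all false, then the first forces $y_c$ to be true and the second forces it to be false.  Otherwise, both are satisfied by taking $y_c$ to be the negation of $\ell_1 \vee \ell_2$.  Hence $\mathscr{C}$ has a solution if and only if the formula is satisfiable, and the result follows from Theorem~\ref{Thm:Succinct}.
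\end{proof}

We next need a three-colored form of the standard reduction from 3SAT to vertex cover \cite[\S~3.1]{GareyJohnson}.  Suppose that a graph has pairwise disjoint edges $u_e v_e$, indexed by a set $I$.  We say that a set of vertices \emph{encodes} the subset $\xi \subseteq I$ if it contains $v_e$ but not $u_e$ for every $e \in \xi$, and contains $u_e$ but not $v_e$ for every $e \notin \xi$.

\begin{lemma}
\label{Lem:Cover}
Let $\Phi$ be a circuit whose inputs are the indicator vectors of subsets of $I$, and let $\chi \colon I \to \Zt$ be a function.  In polynomial time, one can construct a simple graph $Q$, not necessarily connected, together with a proper coloring $V(Q) \to \Zt$, an integer $t \leq \vert V(Q) \vert$, and pairwise disjoint edges $u_e v_e$ for $e \in I$, such that:
\begin{enumerate}
\item the vertex $u_e$ has color $\chi(e)$, and $v_e$ has color $\chi(e)+1$;
\item every subset accepted by $\Phi$ is encoded by a vertex cover of $Q$ of size $t$; and
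\item every vertex cover of $Q$ of size at most $t$ encodes a subset accepted by $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By adding a variable for each gate, we obtain a 3-CNF formula whose satisfying assignments restrict to exactly the inputs accepted by $\Phi$.  For each variable $e$, take an edge $u_e v_e$, where $v_e$ stands for the literal $e$ and $u_e$ for its negation.  For each clause, take a triangle, and join its three corners to the three literals of the clause by paths of length 3.  Let $t$ be the number of variables plus five times the number of clauses.  Color the variable edges and the triangles properly, subject to (1).  This coloring extends over each path, whatever the colors of its ends.

A vertex cover contains at least one vertex of each variable edge, two of each triangle, and one of the middle edge of each path.  If it has size at most $t$, then equality holds throughout, and so it contains at least one end of each path.  Each triangle has a corner outside the cover, so each clause has a literal in the cover.  This proves (3).

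Conversely, given a satisfying assignment, take the true literals, and take all corners of each triangle except for one that leads to a true literal.  Each path now has a chosen end, and so one interior vertex suffices to cover the rest of it.  This proves (2).
\end{proof}

\section{The Hexagon Graph}
\label{Sec:Hexagon}

Throughout this section, we fix a cyclic system $\mathscr{C}$ of length $m$, given by a circuit.  We will construct a graph $G$ and an integer $K$ such that $\sn(G) > K$ if and only if $\mathscr{C}$ has a solution.

Let $J = \{ 1, \ldots, m \} \times \{ 0,1 \}$, and let $q = \vert J \vert = 2m$.  To a string $a \in \{0,1\}^m$ we associate the set
\[
[a] = \{ (1, a(1)), \ldots, (m, a(m)) \} \subseteq J .
\]
These sets all have size $m$, so none of them properly contains another.  Let $I$ be the disjoint union of $\Zt \times J$ and $\Zt$, and set $\chi(i,p) = i$ and $\chi(i) = i$.  We identify a tuple $(a_0,a_1,a_2,L)$ with the subset of $I$ consisting of $L$ and the three sets $\{ i \} \times [a_i]$.  Apply Lemma~\ref{Lem:Cover} to a circuit that accepts precisely the subsets that come from tuples in $\mathscr{C}$, and let $Q$ and $t$ be the result.

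We write $f_i$ for the vertex $u_i$ of $Q$, and call it the $i$th \emph{flag}.  It has color $i$, and a vertex cover that encodes $(a_0,a_1,a_2,L)$ omits $f_i$ if and only if $i \in L$.  Set
\[
P = \vert V(Q) \vert + \vert E(Q) \vert + 6q, \qquad W = 10P, \qquad \alpha = qW, \qquad \gamma = 2\alpha - P, \qquad K = 9 \alpha + t .
\]
We will use freely that $t \leq P$ and $\alpha \geq 20P$.

We first define an auxiliary graph $N$, each of whose vertices is either \emph{heavy} or \emph{light}.  The heavy vertices are of two kinds.  There are six \emph{anchors}, which we arrange around a hexagon in the order
\[
A_0, \ B_0, \ A_1, \ B_1, \ A_2, \ B_2 .
\]
There is also a \emph{cell} $r_{i,p}$ for each $i \in \Zt$ and $p \in J$.  The cells with first index $i$ form the $i$th \emph{register}, which we identify with $J$.  A \emph{link of strength $w$} between two heavy vertices is a set of $w$ new light vertices, each joined to both of them by a single edge.  The rest of $N$ is as follows.  (See Figure~\ref{Fig:Hexagon}.)
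\begin{enumerate}
\item[(N1)] The anchors $A_i$ and $B_i$ are joined by a link of strength $\gamma$, the $i$th \emph{inner link}.
\item[(N2)] Each cell of the $i$th register is joined to $B_i$ by a link of strength $W$, and to $A_{i+1}$ by another link of strength $W$.
\item[(N3)] The opposite anchors $A_{i+1}$ and $B_{i+2}$ are joined by a link of strength $2\alpha$, the $i$th \emph{chord}.  Each vertex of this chord is joined to $f_i$ by two parallel edges, and $f_i$ is joined to $A_i$ by $2\alpha$ parallel edges.
\item[(N4)] The graph $Q$ is a subgraph of $N$, and its vertices are light.  Each vertex of $Q$ of color $i$ is joined to $A_i$ by one edge, and each cell $r_{i,p}$ is joined by one edge to each of $u_{(i,p)}$ and $v_{(i,p)}$.
\end{enumerate}
There are exactly $P$ edges in (N4), and we call these edges \emph{thin}.

\begin{figure}[h]
\begin{tikzpicture}[scale=1.7]
\node[circle,draw,inner sep=1.5pt] (A0) at (120:1.2) {$A_0$};
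\node[circle,draw,inner sep=1.5pt] (B0) at (60:1.2) {$B_0$};
\node[circle,draw,inner sep=1.5pt] (A1) at (0:1.2) {$A_1$};
\node[circle,draw,inner sep=1.5pt] (B1) at (300:1.2) {$B_1$};
\node[circle,draw,inner sep=1.5pt] (A2) at (240:1.2) {$A_2$};
\node[circle,draw,inner sep=1.5pt] (B2) at (180:1.2) {$B_2$};
\draw[very thick] (A0)--(B0);
\draw[very thick] (A1)--(B1);
\draw[very thick] (A2)--(B2);
\draw[dashed] (B0)--(A1);
\draw[dashed] (B1)--(A2);
\draw[dashed] (B2)--(A0);
\draw[gray] (A1)--(B2);
\draw[gray] (A2)--(B0);
\draw[gray] (A0)--(B1);
\node at (90:1.2) {$\gamma$};
\node at (330:1.2) {$\gamma$};
\node at (210:1.2) {$\gamma$};
\node at (30:1.2) {$\alpha$};
\node at (270:1.2) {$\alpha$};
\node at (150:1.2) {$\alpha$};
\node at (0.6,0.13) {$2\alpha$};
\end{tikzpicture}
\caption{The anchors of $N$, with the inner links (bold), the registers (dashed), and the chords (gray).  The graph $Q$ is not shown.}
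\label{Fig:Hexagon}
\end{figure}

A \emph{half} is a set of three consecutive anchors.  The six halves are the sets
\[
H_i = \{ B_{i-1}, A_i, B_i \} \qquad \text{and} \qquad H'_i = \{ A_{i+1}, B_{i+1}, A_{i+2} \} .
\]
Thus $H_i$ and $H'_i$ are complementary, and the $i$th register runs between them.  A \emph{segment} is a pair of consecutive anchors.  The segments $\{ A_i, B_i \}$ are \emph{inner}, and the segments $\{ B_i, A_{i+1} \}$ are \emph{outer}.

No two heavy vertices of $N$ are adjacent.  We obtain $G$ from $N$ by replacing each heavy vertex $z$ with a set of \emph{ports} $(z,u)$, one for each neighbor $u$ of $z$.  The edges between $z$ and $u$ are reattached to $(z,u)$, and any two ports of $z$ are joined by $K+1$ parallel edges.  (Complete graphs with many parallel edges are used in a similar way in \cite{Cenek}.)  Both $G$ and $K$ can be computed in polynomial time.

Let $\pi \colon V(G) \to V(N)$ be the map that sends each port to its heavy vertex and fixes the light vertices.  The following facts are immediate.
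\begin{enumerate}
\item[(G1)] We have $d(\pi^{-1}(Y)) = d(Y)$ for all $Y \subseteq V(N)$, and every $Z \subseteq V(G)$ with $d(Z) \leq K$ is of the form $\pi^{-1}(Y)$.
\item[(G2)] If $X$ is a set of light vertices, then the components of $G - X$ are the preimages of the components of $N - X$.
\end{enumerate}

We first show that a scramble of large order yields a solution.  Given a scramble in $G$, we call a subset of $V(N)$ vacant if its preimage is vacant.  The next lemma explains how the flags enforce the lists $L$.

\begin{lemma}
\label{Lem:Flag}
Fix a scramble in $G$ of order greater than $K$, and fix $i$.  Let $Y_A$ consist of $A_i$, the cells of register $i-1$, and their links to $A_i$.  Let $Y_B$ consist of $B_i$, the cells of register $i$, and their links to $B_i$.  Let $Y$ consist of $Y_A$, $Y_B$, the $i$th inner link, and the vertices of $Q$ of color $i$ other than $f_i$.  Then $Y$ is vacant.
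\end{lemma}

\begin{proof}
Apart from thin edges, the edges leaving $Y_A$ are $\gamma$ edges to the inner link, $\alpha$ edges from the cells to their other links, $2\alpha$ edges to a chord, and $2\alpha$ edges to $f_i$.  Hence $d(Y_A) \leq \gamma + 5\alpha + P = 7\alpha$.  The anchor $A_i$ has at most $\gamma + 3\alpha + \vert V(Q) \vert$ ports, the cells in $Y_A$ have $2\alpha + 2q$ ports in total, and $Y_A$ has $\alpha$ light vertices.  Hence $\vert \pi^{-1}(Y_A) \vert \leq \gamma + 6\alpha + P = 8\alpha$.  The same bounds hold for $Y_B$.  By Lemma~\ref{Lem:Vacant}, both $Y_A$ and $Y_B$ are vacant.

Apart from thin edges, the edges leaving $Y$ are $2\alpha$ edges from the cells to their other links, $4\alpha$ edges to chords $i+1$ and $i+2$, and $2\alpha$ edges to $f_i$.  Thus $d(Y) \leq 8\alpha + P \leq K$.  Let $X$ consist of these other links, chords $i+1$ and $i+2$, the $i$th inner link, and all of $V(Q)$.  Then $\vert X \vert \leq 6\alpha + \gamma + P \leq K$.  The only components of $N-X$ that meet $Y$ are $Y_A$ and $Y_B$.  By (G2) and Lemma~\ref{Lem:Vacant}, the set $Y$ is vacant.
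\end{proof}

\begin{proposition}
\label{Prop:Sound}
If $\sn(G) > K$, then $\mathscr{C}$ has a solution.
\end{proposition}

\begin{proof}
Fix a scramble of order greater than $K$.  For $a \in \{0,1\}^m$, let $D_i(a) \subseteq V(N)$ consist of:
\begin{itemize}
\item the anchors in $H_i$, the $i$th inner link, and the $i$th chord;
\item all cells of register $i-1$, with both of their links;
\item the cells of register $i$ that lie in $[a]$, with their links to $B_i$; and
\item the vertices of $Q$ of color $i$.
\end{itemize}
Apart from thin edges, the edges leaving $D_i(a)$ are $\gamma$ edges from $B_{i-1}$ to its inner link, $W$ edges for each cell of register $i$, and one edge at each vertex of each chord.  (For every $j$, the anchor $A_j$, the flag $f_j$, and the $j$th chord lie on the same side.)  Therefore
\[
d(D_i(a)) \leq \gamma + \alpha + 6\alpha + P = 9\alpha \leq K .
\]
Define $x_i(a) = i+1$ if $D_i(a)$ is vacant, and $x_i(a) = i$ otherwise.

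Let $(a_0,a_1,a_2,L) \in \mathscr{C}$.  We form a set $X$ from the three chords, a vertex cover of $Q$ of size $t$ that encodes this tuple, and one link at each cell.  For a cell of register $i$, we take its link to $A_{i+1}$ if the cell lies in $[a_i]$, and its link to $B_i$ if not.  Then $\vert X \vert = 6\alpha + t + 3\alpha = K$.  The vertices outside $X$ are partitioned into three sets $C_0$, $C_1$, $C_2$, where $C_i$ consists of:
\begin{itemize}
\item the anchors $A_i$ and $B_i$, and the $i$th inner link;
\item the cells of register $i$ that lie in $[a_i]$, with their links to $B_i$;
\item the cells of register $i-1$ that do not lie in $[a_{i-1}]$, with their links to $A_i$; and
\item the vertices of $Q$ of color $i$ that are not in $X$.
\end{itemize}
No edge joins two of these sets.  Indeed, every edge of $Q$ has an end in $X$, and of the two neighbors in $Q$ of a cell in $C_i$, the one that is not in $X$ has color $i$.

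Some egg is disjoint from $X$, so some $C_i$ is not vacant.  If $i \notin L$, then $f_i \in X$, and $C_i$ is contained in the vacant set $Y$ of Lemma~\ref{Lem:Flag}.  Hence $i \in L$.  Since $C_i \subseteq D_i(a_i)$, we have $x_i(a_i) = i$.  Since $C_i$ is disjoint from $D_{i-1}(a_{i-1})$, and at most $K$ edges leave the latter set, that set is vacant.  Thus $x_{i-1}(a_{i-1}) = i$, as required.
\end{proof}

For the converse, we must control every small cut and every small set of vertices.  We treat the cuts first.

\begin{lemma}
\label{Lem:Cuts}
Let $Y \subseteq V(N)$ satisfy $d(Y) \leq K$.
\begin{enumerate}
\item Either the anchors in $Y$ or the anchors in $Y^c$ are contained in a half.
\item If the anchors in $Y$ are precisely $A_i$ and $B_i$, then $f_i \notin Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a set of anchors is \emph{split} if it meets both $Y$ and $Y^c$.  A split inner segment contributes at least $\gamma$ edges of type (N1) to $d(Y)$, and a split outer segment contributes at least $\alpha$ edges of type (N2).  Let $T_j = \{ A_j, A_{j+1}, B_{j+2} \}$.  We claim that, if $T_j$ is split, then the edges of type (N3) with index $j$ contribute at least $2\alpha$.  This is clear if the ends $A_{j+1}$ and $B_{j+2}$ of the $j$th chord are on different sides, or if $f_j$ and $A_j$ are on different sides.  In the remaining case, $f_j$ is separated from both ends of the chord.  Each vertex of the chord then contributes two edges, for a total of $4\alpha$.  All of these contributions come from disjoint sets of edges.

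Suppose that (1) fails.  The number of split segments is even.  It cannot be 0 or 2, for then the anchors on one side would form an arc with at most three elements.  So at least four segments are split, and one of them is inner.  If all three sets $T_j$ are split, then
\[
d(Y) \geq \gamma + 3\alpha + 6\alpha > K .
\]
Otherwise, after rotating the indices and exchanging $Y$ with $Y^c$, we may assume that $T_0 = \{ A_0, A_1, B_2 \} \subseteq Y$.  The anchors in $Y^c$ are then among $B_0$, $B_1$, and $A_2$.  Since they do not lie in a half, they include both $B_0$ and $A_2$.  It follows that $T_1$ and $T_2$ are split, as are the inner segments $\{ A_0, B_0 \}$ and $\{ A_2, B_2 \}$ and at least two other segments.  Thus
\[
d(Y) \geq 4\alpha + 2\gamma + 2\alpha = 10\alpha - 2P > K .
\]
This proves (1).

For (2), suppose that $f_i \in Y$.  Two outer segments are split, the ends of chords $i+1$ and $i+2$ are on different sides, and $f_i$ is separated from both ends of chord $i$.  Hence $d(Y) \geq 2\alpha + 4\alpha + 4\alpha > K$, a contradiction.
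\end{proof}

Now suppose that $(x_0,x_1,x_2)$ is a solution of $\mathscr{C}$.  For $S \subseteq J$, define
\[
\overline{x}_i(S) = \begin{cases} i & \text{if $S \supseteq [a]$ for some $a$ with $x_i(a) = i$,} \\ i+1 & \text{otherwise.} \end{cases}
\]
Then $\overline{x}_i([a]) = x_i(a)$.  Moreover, $\overline{x}_i$ is \emph{monotone}, in the sense that the value $i$ passes to supersets and the value $i+1$ passes to subsets.

\begin{definition}
Let $Y \subseteq V(N)$ satisfy $d(Y) \leq K$, and write $S_i(Y)$ for the set of cells of register $i$ that lie on the same side of this cut as $B_i$.  We say that $Y$ is \emph{losing} if one of the following holds:
\begin{enumerate}
\item $Y$ contains at most two anchors, and they lie in a half;
\item the set of anchors in $Y$ is $H_i$, and $\overline{x}_i(S_i(Y)) = i+1$; or
\item the set of anchors in $Y$ is $H'_i$, and $\overline{x}_i(S_i(Y)) = i$.
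\end{enumerate}
\end{definition}

The anchors of a losing set always lie in a half.  Since $S_i(Y) = S_i(Y^c)$, Lemma~\ref{Lem:Cuts} shows that $Y$ or $Y^c$ is losing whenever $d(Y) \leq K$.

\begin{lemma}
\label{Lem:Separators}
Let $X$ be a set of at most $K$ light vertices.  Then $N - X$ has a component that contains at least two anchors and is contained in no losing set.
\end{lemma}

\begin{proof}
If the anchors of some component do not lie in a half, then that component has the required properties.  We may therefore assume that the anchors of every component lie in a half.  In particular, opposite anchors lie in different components, so $X$ contains all three chords.  This leaves at most $3\alpha + t$ other vertices in $X$.

Call a segment \emph{broken} if its two anchors lie in different components.  If an inner segment is broken, then $X$ contains its inner link.  If an outer segment is broken, then $X$ contains at least one of the two links at each cell of its register, which accounts for $\alpha$ vertices.  The broken segments divide the hexagon into arcs of at most three anchors.  Since both $2\gamma$ and $\gamma + 2\alpha$ exceed $3\alpha + t$, there are only two possibilities.

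First, suppose that the broken segments are an outer segment $\{ B_i, A_{i+1} \}$ and the inner segment opposite it.  There are then distinct components $C \supseteq H_i$ and $C' \supseteq H'_i$.  We have accounted for $6\alpha + \gamma + \alpha = 9\alpha - P$ vertices of $X$, so at most $P + t < W$ remain.  Consequently $X$ does not contain both links at any cell of register $i$, and every such cell lies in $C$ or in $C'$.  Let $S$ be the set of those that lie in $C$.

If $\overline{x}_i(S) = i$, then $C$ is the desired component.  Indeed, a losing set $Y \supseteq C$ would have anchor set $H_i$ and would satisfy $S_i(Y) \supseteq S$.  By monotonicity $\overline{x}_i(S_i(Y)) = i$, a contradiction.  If $\overline{x}_i(S) = i+1$, then $C'$ is the desired component.  Indeed, a losing set $Y \supseteq C'$ would have anchor set $H'_i$ and would satisfy $S_i(Y) \subseteq S$.  This gives $\overline{x}_i(S_i(Y)) = i+1$, again a contradiction.

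Second, suppose that the broken segments are the three outer segments.  The three pairs $\{ A_i, B_i \}$ then lie in distinct components $C_i$.  We have accounted for $9\alpha$ vertices of $X$, so $X$ contains at most $t$ vertices of $Q$.  These form a vertex cover, because an uncovered edge with ends of colors $i \neq j$ would connect $A_i$ to $A_j$.  By Lemma~\ref{Lem:Cover}, this cover encodes a tuple $(a_0,a_1,a_2,L) \in \mathscr{C}$.  If $p \in [a_i]$, then $u_{(i,p)} \notin X$, and this vertex connects the cell $r_{i,p}$ to $A_i$.  If $p \notin [a_i]$, then $v_{(i,p)} \notin X$, and this vertex connects $r_{i,p}$ to $A_{i+1}$.  So the cells of register $i$ that lie in $[a_i]$ belong to $C_i$, and the others belong to $C_{i+1}$.

Choose $i \in L$ with $x_{i-1}(a_{i-1}) = x_i(a_i) = i$, and suppose that $C_i$ is contained in a losing set $Y$.  Since $i \in L$, we have $f_i \notin X$, and so $f_i \in C_i$.  By Lemma~\ref{Lem:Cuts}(2), the set $Y$ contains a third anchor.  Its anchor set is therefore $H_i$ or $H'_{i-1}$.  In the former case $S_i(Y) \supseteq [a_i]$, so $\overline{x}_i(S_i(Y)) = i$.  In the latter case $S_{i-1}(Y) \subseteq [a_{i-1}]$, so $\overline{x}_{i-1}(S_{i-1}(Y)) = i$.  In neither case is $Y$ losing.  Hence $C_i$ is the desired component.
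\end{proof}

\begin{proposition}
\label{Prop:Complete}
If $\mathscr{C}$ has a solution, then $\sn(G) > K$.
\end{proposition}

\begin{proof}
Let $\mathscr{M}$ be the family of preimages of losing sets.  By (G1), it contains $Z$ or $Z^c$ whenever $Z \subseteq V(G)$ satisfies $d(Z) \leq K$.

Let $X$ be a set of at most $K$ vertices of $G$.  Let $X'$ be the set of light vertices $u$ such that $X$ contains either $u$ or a port $(z,u)$.  Then $\vert X' \vert \leq K$, and Lemma~\ref{Lem:Separators} provides a component $C$ of $N - X'$.  Let $E$ consist of the light vertices $u \in C$ together with all ports $(z,u)$ for such $u$.  By construction, $E$ is disjoint from $X$.  Since $C$ has more than one vertex, each heavy vertex in $C$ has a light neighbor in $C$, and so $\pi(E) = C$.  Any two ports of the same heavy vertex are adjacent, so $E$ is connected.  Finally, $E$ lies in no member of $\mathscr{M}$, because $C$ lies in no losing set.  The result follows from Lemma~\ref{Lem:Build}.
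\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
A scramble has at most $2^{\vert V(G) \vert}$ eggs.  We may guess one, and compute its order by examining all sets of vertices, in exponential time.  The problem therefore lies in $\NEXP$.  By Propositions~\ref{Prop:Sound} and~\ref{Prop:Complete}, the map $\mathscr{C} \mapsto (G, K+1)$ is a reduction from the problem of Lemma~\ref{Lem:Cyclic}, so the problem is $\NEXP$-hard.  Subdividing every edge of $G$ once produces a simple bipartite graph with the same scramble number.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Main}]
The nondeterministic time hierarchy theorem \cite{SFM} gives $\NP \neq \NEXP$, so no $\NEXP$-hard problem lies in $\NP$.  If such a problem were in $\coNP$, then we would have $\NP \subseteq \NEXP \subseteq \coNP$.  This implies $\NP = \coNP$, and hence again $\NP = \NEXP$.  This proves (1).

By the deterministic time hierarchy theorem, some problem in $\EXP$ cannot be solved in time $O(2^n)$.  It reduces to ours, with polynomial growth in the input length, and (2) follows.  For (3), we may assume that $k \leq \vert V(G) \vert$, so such an algorithm would place the problem in $\EXP$.
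\end{proof}

\section{Approximating the Scramble Number}
\label{Sec:Approx}

We now prove Theorem~\ref{Thm:Approx}.  The first part rests on a way of scaling the scramble number.  For a positive integer $\lambda$, let $G[\lambda]$ be the graph obtained from $\lambda$ disjoint copies of $G$ by joining any two copies of the same vertex with $\lambda \vert V(G) \vert$ parallel edges.

\begin{proposition}
\label{Prop:Scale}
For every graph $G$, we have $\sn(G[\lambda]) = \lambda \, \sn(G)$.
\end{proposition}

\begin{proof}
Let $s = \sn(G)$, and place a scramble of order $s$ in each copy of $G$.  A set that meets all of the eggs has at least $s$ vertices in each copy.  A cut with fewer than $\lambda s$ edges cannot separate two copies of the same vertex.  It is therefore the preimage of a cut in $G$ with fewer than $s$ edges, and does not have eggs on both sides.  Thus $\sn(G[\lambda]) \geq \lambda s$.

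Conversely, project the eggs of any scramble in $G[\lambda]$ to $G$.  The resulting scramble has order at most $s$.  So either some set of at most $s$ vertices meets all of its eggs, or some cut with at most $s$ edges has eggs on both sides.  Taking preimages, we see that the original scramble has order at most $\lambda s$.
\end{proof}

For the second part, we turn Lemma~\ref{Lem:Vacant} into a definition.

\begin{definition}
We define the \emph{$k$-clearable} subsets of $V(G)$ by induction on their size.  A set $Y$ is $k$-clearable if $d(Y) \leq k$ and there is a set $X$ of at most $k$ vertices such that every component of $G-X$ is contained either in $Y^c$ or in a $k$-clearable proper subset of $Y$.  The \emph{clearing number} $\cl(G)$ is the least $k$ for which $V(G)$ is $k$-clearable.
\end{definition}

The proof of the upper bound below adapts the recursion that Robertson and Seymour use to approximate treewidth \cite{RS13}.

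\begin{proposition}
\label{Prop:Duality}
For every graph $G$, we have $\sn(G) \leq \cl(G) \leq 3 \, \sn(G)$.
\end{proposition}

\begin{proof}
Given a scramble of order greater than $k$, Lemma~\ref{Lem:Vacant} and induction show that every $k$-clearable set is vacant.  Since $V(G)$ is not vacant, the first inequality follows.

Now let $s = \sn(G)$.  We show by induction on $\vert Y \vert$ that every set $Y$ with $d(Y) \leq 2s$ is $3s$-clearable.  The second inequality is the case $Y = V(G)$.  The empty set is $3s$-clearable, so assume that $Y$ is nonempty.  Place $2s+1$ tokens on the vertices of $Y$, one at the end in $Y$ of each edge leaving $Y$, and the others arbitrarily.  Let $\mathscr{M}$ be the family of sets $Z$ that satisfy $d(Z) \leq s$ and carry at most $s$ tokens.  This family contains a side of every cut with at most $s$ edges.  Since $\sn(G) = s$, Lemma~\ref{Lem:Build} provides a set $X_0$ of at most $s$ vertices such that every nonempty connected set disjoint from $X_0$ lies in a member of $\mathscr{M}$.

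Let $X$ consist of $X_0$ together with the ends in $Y$ of the edges leaving $Y$, so that $\vert X \vert \leq 3s$.  A component of $G-X$ that is not contained in $Y^c$ is contained in $Y$, and hence in $Y \cap Z$ for some $Z \in \mathscr{M}$.  Because $Z$ misses a token, $Y \cap Z$ is a proper subset of $Y$.  An edge leaving $Y \cap Z$ either leaves $Z$, or leaves $Y$ and has its token in $Z$.  Thus $d(Y \cap Z) \leq 2s$, and $Y \cap Z$ is $3s$-clearable by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Approx}]
Given a pair $(G,k)$ with $1 \leq k \leq \vert V(G) \vert$, set $\lambda = k^{\lceil 1/\varepsilon \rceil}$.  Then $\lambda \geq (\lambda k)^{1-\varepsilon}$, and $G[\lambda]$ can be constructed in polynomial time.  By Proposition~\ref{Prop:Scale}, its scramble number is at least $\lambda k$ if $\sn(G) \geq k$, and at most $\lambda k - \lambda$ otherwise.  Part (1) now follows from Theorem~\ref{Thm:Main}.

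The inequalities in part (2) are Proposition~\ref{Prop:Duality}.  To test whether $Y$ is $k$-clearable, we run through all choices of $X$ and, for each component of $G-X$, through all proper subsets of $Y$, which we test recursively.  The recursion has depth at most $\vert V(G) \vert + 1$ and stores a bounded number of vertex sets at each level, so it uses polynomial space.
\end{proof}

In particular, unless $\PSPACE = \NEXP$, the additive error in Theorem~\ref{Thm:Approx}(1) cannot be replaced by a multiplicative factor greater than 3.

\end{document}
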